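\documentclass[a4paper]{amsart}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\nn}{\mathcal{N}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Globally generated vector bundles with $c_1=3$]{On globally generated vector bundles with $c_1=3$ on projective spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of globally generated vector bundles with $c_1=3$ on $\p^n$, due to Sierra--Ugaglia and Anghel--Manolache. It rests on one regularity bound, applied both to the bundle and to the dual of its syzygy bundle.
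\end{abstract}
\maketitle

\section{Main result}

We give a new proof of the following theorem of Sierra and Ugaglia \cite[Theorem 1.1]{su2}. The values of $c_2$ in the list refer to $n\geq 2$.

\begin{thm}\label{thm:main}
Every globally generated vector bundle $\e$ on $\p^n$ with $c_1(\e)=3$ and $c_2(\e)\leq 4$ is isomorphic to one of the following:
\begin{enumerate}
\item[(i)] $\oo_{\p^n}(3)$, with $c_2=0$;
\item[(ii)] $\oo_{\p^n}(2)\oplus\oo_{\p^n}(1)$, with $c_2=2$;
\item[(iii)] $\oo_{\p^n}(2)\oplus T_{\p^n}(-1)$, with $c_2=3$;
\item[(iv)] $\oo_{\p^n}(1)^{\oplus 3}$, with $c_2=3$;
\item[(v)] $\oo_{\p^n}(1)^{\oplus 2}\oplus T_{\p^n}(-1)$, with $c_2=4$;
\item[(vi)] $\oo_{\p^3}(1)\oplus\Omega_{\p^3}(2)$, with $c_2=4$;
\item[(vii)] $\Omega_{\p^4}(2)$, with $c_2=4$;
\item[(viii)] the cokernel of an injection $\oo_{\p^n}^{\oplus s}\to\g\oplus\oo_{\p^n}^{\oplus r}$, where $\g$ is one of the bundles {\rm(i)--(vii)}, $r=h^0(\e^*)$ and $s=h^1(\e^*)$.
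\end{enumerate}
\end{thm}

As in \cite{su2}, the other values of $c_2$ follow by duality. Following \cite{acm}, we write $P(\e)$ for the dual of the kernel of the evaluation map $H^0(\e)\otimes\oo_{\p^n}\to\e$.

\begin{cor}\label{cor:main}
Every globally generated vector bundle $\e$ on $\p^n$ with $c_1(\e)=3$ and $c_2(\e)\geq 5$ is the cokernel of an injection $\oo_{\p^n}^{\oplus s}\to P(\ff)\oplus\oo_{\p^n}^{\oplus r}$, where $\ff$ is one of the bundles {\rm(i)--(vii)}, $r=h^0(\e^*)$ and $s=h^1(\e^*)$.
\end{cor}

The proof in \cite{su2} starts from the classification for $c_1\leq 2$ in \cite{su1} and examines the possible restrictions of $\e$ to a hyperplane, discarding some by Riemann--Roch and the Schwarzenberger conditions. The independent proof of Anghel and Manolache \cite{man,a-m} uses the classification of smooth subvarieties of codimension two and low degree. Anghel, Coand\u a and Manolache \cite{acm} recover the theorem by describing the bundles with $H^0(\e(2-c_1))\neq 0$ and deciding which bundles on $\p^3$ extend to higher dimension. Ohno \cite{ohno} treats nef bundles, one value of $c_2$ at a time, with vanishing theorems and a spectral sequence of Beilinson type. His tools are the closest to ours.

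Our argument is as follows. After a standard reduction, and outside the easy cases (i)--(iii), we show that $\e^*$ is $1$-regular. The same statement applied to $P(\e)$ says that $\e$ is $0$-regular. These two bounds leave a single diagonal in the Beilinson spectral sequence, so $\e$ is a direct sum of bundles $\Omega^q_{\p^n}(q+1)$. This double use of one regularity bound is, as far as we know, new. It requires no induction on $n$ and no earlier classification of bundles or subvarieties.

\section{Proof of Theorem \ref{thm:main}}

The ground field is $\mathbb C$, and we usually omit the subscript $\p^n$. A sheaf $\ff$ is \emph{$m$-regular} if $H^i(\ff(m-i))=0$ for all $i>0$. In that case $H^i(\ff(j))=0$ whenever $i>0$ and $i+j\geq m$ \cite[Lecture 14]{mum}. For a globally generated bundle $\e$, the definition of $P(\e)$ gives an exact sequence
\begin{equation}\label{eq:P}
0\to P(\e)^*\to H^0(\e)\otimes\oo\to\e\to 0.
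\end{equation}
We first reduce to bundles that satisfy
\begin{equation}\label{eq:star}
H^0(\e^*)=H^1(\e^*)=0.\tag{$*$}
\end{equation}
This reduction is due to Sierra and Ugaglia \cite{su1,su2}; the proof below follows \cite[\S1]{acm5}.

\begin{lem}[Reduction]\label{lem:reduction}
Let $\e$ be a globally generated vector bundle on $\p^n$ with Chern classes $c_1,c_2$, and put $r=h^0(\e^*)$, $s=h^1(\e^*)$.
\begin{enumerate}
\item[(a)] $P(\e)$ is globally generated, satisfies \eqref{eq:star}, and has Chern classes $c_1$, $c_1^2-c_2$.
\item[(b)] There is an exact sequence $0\to\oo^{\oplus s}\to P(P(\e))\oplus\oo^{\oplus r}\to\e\to 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate from \eqref{eq:P} and $H^1(\oo)=0$. By the dual of \eqref{eq:P}, the map $H^0(\e)^*\to H^0(P(\e))$ has kernel of dimension $r$ and cokernel of dimension $s$. Let $U$ be its image, and let $\nn$ be the kernel of the surjection $U\otimes\oo\to P(\e)$. Then $\e^*\cong\nn\oplus\oo^{\oplus r}$, and the inclusion $U\subset H^0(P(\e))$ induces an exact sequence
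$$0\to\nn\to P(P(\e))^*\to\oo^{\oplus s}\to 0.$$
Dualizing it and adding $\oo^{\oplus r}$ to the last two terms gives (b).
\end{proof}

\emph{Until the end of the proof of Proposition \ref{prop:regular}, $\e$ is a globally generated bundle of rank $k$ on $\p^n$, $n\geq 2$, with $c_1(\e)=3$ and arbitrary $c_2(\e)$.}

We use the standard Bertini theorem for degeneracy loci, a consequence of Kleiman's transversality theorem \cite{kl} (see also \cite[Introduction]{acm}). It says that $k-1$ general sections of $\e$ define an exact sequence
\begin{equation}\label{eq:Y}
0\to\oo^{\oplus k-1}\to\e\to\ii_Y(3)\to 0,
\end{equation}
where $Y$ is either empty or reduced of pure codimension $2$, and is smooth if $n=3$. Since $\ii_Y(3)$ is a quotient of $\e$, the scheme $Y$ is cut out by cubics.

The next statement accounts for the first three cases of the theorem (cf. \cite[Propositions 2.1 and 2.2]{su2}). We prove it by the method used in \cite{a-m} for small $n$.

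\begin{prop}\label{prop:easy}
If $\e$ satisfies \eqref{eq:star} and $H^0(\e(-2))\neq 0$, then $\e$ is isomorphic to $\oo(3)$, $\oo(2)\oplus\oo(1)$ or $\oo(2)\oplus T(-1)$. In particular, $c_2(\e)\leq 3$.
\end{prop}

\begin{proof}
If $Y$ is empty, then \eqref{eq:Y} splits and \eqref{eq:star} gives $\e\cong\oo(3)$. Otherwise, since $H^0(\ii_Y(1))\neq 0$, the scheme $Y$ is a hypersurface $f=0$ of some degree $d\geq 1$ in a hyperplane $\ell=0$. As $Y$ is cut out by cubics, $d\leq 3$. Line bundles on $\p^n$ have no $H^1$, so the surjection $(\ell,f)\colon\oo(2)\oplus\oo(3-d)\to\ii_Y(3)$ lifts to $\e$. The Koszul resolution of $\ii_Y$ then yields
$$0\to\oo(2-d)\xrightarrow{(f,\,-\ell,\,u)}\oo(2)\oplus\oo(3-d)\oplus\oo^{\oplus k-1}\to\e\to 0,$$
where $u$ is a vector of forms of degree $d-2$. Since $\e$ is locally free and $f,\ell$ vanish on $Y$, we have $u\neq 0$. Hence $d$ is $2$ or $3$.

If $d=2$, then $u$ is a non-zero constant vector, so $\e\cong\oo(2)\oplus\oo(1)\oplus\oo^{\oplus k-2}$, and $k=2$ by \eqref{eq:star}. If $d=3$, the dual sequence is
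$$0\to\e^*\to\oo(-2)\oplus\oo^{\oplus k}\to\oo(1)\to 0,$$
and \eqref{eq:star} says that the $k$ entries of $(-\ell,u)$ are a basis of $H^0(\oo(1))$. An automorphism of $\oo(2)\oplus\oo^{\oplus k}$ therefore turns $(f,-\ell,u)$ into $(0,-\ell,u)$, and the Euler sequence gives $\e\cong\oo(2)\oplus T(-1)$.
\end{proof}

The regularity bound needs two vanishing statements. The first is a case of Griffiths' vanishing theorem \cite[\S7.3]{laz}, and is also used in \cite{ohno}.

\begin{lem}\label{lem:kodaira}
$H^i(\e(j))=0$ for $i>0$ and $j\geq 3-n$.
\end{lem}

\begin{proof}
Let $X=\p(\e)\subset\p^n\times\p(H^0(\e))$ be the bundle of one-dimensional quotients of $\e$. Then $\omega_X=\oo_X(2-n,-k)$, so
$$H^i(\e(j))=H^i(\oo_X(j,1))=H^i\big(\omega_X\otimes\oo_X(j+n-2,k+1)\big).$$
The line bundle $\oo_X(j+n-2,k+1)$ is ample, and Kodaira's vanishing theorem applies.
\end{proof}

The second expresses the connectedness of $Y$. On $\p^3$ we deduce it from Halphen's classical count of the lines common to two congruences.

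\begin{lem}\label{lem:connected}
If $n\geq 3$, then $H^1(\e(-3))=0$.
\end{lem}

\begin{proof}
By \eqref{eq:Y}, $H^1(\e(-3))$ injects into $H^1(\ii_Y)$. As $Y$ is reduced, it suffices to show that any two of its irreducible components meet. For $n\geq 4$ this holds because they have codimension $2$.

Let $n=3$, so that $Y$ is smooth. If a line $L$ were a component of $Y$, restricting \eqref{eq:Y} to $L$ would give an exact sequence
$$\oo_L^{\oplus k-1}\to\e_L\to(\ii_L/\ii_L^2)(3)=\oo_L(2)^{\oplus 2}\to 0.$$
The kernel of the second map would be a globally generated bundle of degree $3-4<0$, which is absurd. So no component of $Y$ is a line.

Suppose that $C_1,C_2$ are disjoint components of $Y$. The lines spanned by the subschemes of length $2$ of $C_i$ form a projective surface $\Sigma_i$ in the Grassmannian of lines of $\p^3$. Let $a_i$ be the number of these lines through a general point, and $b_i$ the number lying in a general plane. Then $b_i>0$, because $\deg C_i\geq 2$, and Schubert calculus gives
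$$\Sigma_1\cdot\Sigma_2=a_1a_2+b_1b_2>0.$$
A line in $\Sigma_1\cap\Sigma_2$ contains a subscheme of $Y$ of length $4$. It thus lies on every cubic containing $Y$, and so is a component of $Y$. This is a contradiction.
\end{proof}

We come to the main step.

\begin{prop}\label{prop:regular}
If $H^1(\e^*)=0$ and $H^0(\e(-2))=0$, then $\e^*$ is $1$-regular.
\end{prop}

\begin{proof}
By Serre duality, we must show that
$$H^i(\e(-2-i))=0\quad\text{for }0\leq i\leq n-1.$$
The cases $i=0$ and $i=n-1$ are the two hypotheses. The case $i=1<n-1$ is Lemma \ref{lem:connected}. For $2\leq i\leq n-2$, the sequence \eqref{eq:P} and Serre duality give
$$H^i(\e(-2-i))\cong H^{i+1}\big(P(\e)^*(-2-i)\big)\cong H^{n-1-i}\big(P(\e)(i+1-n)\big)^*.$$
Since $n-1-i>0$ and $i+1-n\geq 3-n$, this vanishes by Lemma \ref{lem:kodaira} applied to $P(\e)$.
\end{proof}

The last ingredient is a standard consequence of Beilinson's theorem \cite{bei}.

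\begin{lem}\label{lem:beilinson}
Let $\ff$ be a vector bundle on $\p^n$. If $\ff$ is $0$-regular and $\ff^*$ is $1$-regular, then $\ff$ is a direct sum of bundles $\Omega^q(q+1)$ with $0\leq q\leq n$.
\end{lem}

\begin{proof}
Beilinson's theorem \cite[Ch.~II, Theorem 3.1.3]{oss} provides a spectral sequence
$$E_1^{-p,q}=H^q(\ff(-1-p))\otimes\Omega^p(p),\qquad 0\leq p,q\leq n,$$
converging to $\ff(-1)$ in degree $0$ and to zero in the other degrees. The terms with $q>p$ vanish because $\ff$ is $0$-regular. Those with $q<p$ vanish because $H^q(\ff(-1-p))$ is dual to $H^{n-q}(\ff^*(p-n))$ and $\ff^*$ is $1$-regular. Hence $\ff(-1)$ has a filtration whose quotients are the $E_1^{-q,q}$. This filtration splits, since $\Ext^1(\Omega^p(p),\Omega^q(q))=0$ for all $0\leq p,q\leq n$ \cite[Lemma 2]{bei}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:reduction}, $P(P(\e))$ is globally generated, satisfies \eqref{eq:star}, has the same $c_1,c_2$ as $\e$, and is related to $\e$ as $\g$ is in (viii). So we may assume that $\e$ satisfies \eqref{eq:star}, and we must show that it is one of (i)--(vii). On $\p^1$, condition \eqref{eq:star} forces $\e\cong\oo(1)^{\oplus 3}$. Let $n\geq 2$. By Proposition \ref{prop:easy}, we may also assume that $H^0(\e(-2))=0$.

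The bundle $P(\e)$ is globally generated and satisfies \eqref{eq:star}, with $c_1=3$ and $c_2=9-c_2(\e)\geq 5$. Hence $H^0(P(\e)(-2))=0$, again by Proposition \ref{prop:easy}. Proposition \ref{prop:regular} now shows that both $\e^*$ and $P(\e)^*$ are $1$-regular. By \eqref{eq:P}, for $i>0$ the group $H^i(\e(-i))$ injects into $H^{i+1}(P(\e)^*(-i))=0$, so $\e$ is $0$-regular. By Lemma \ref{lem:beilinson}, $\e$ is a direct sum of bundles $\Omega^q(q+1)$.

It remains to read off the list. The summand $\Omega^n(n+1)=\oo$ is excluded by \eqref{eq:star}, and
$$c_1(\Omega^q(q+1))=\binom{n-1}{q}>0\qquad(0\leq q\leq n-1).$$
For $0<q<n-1$ this number is at least $n-1$. The possible summands are therefore the following, with Chern classes computed from the Euler sequence:
$$
\begin{array}{c|ccccc}
 & \oo_{\p^n}(1) & T_{\p^n}(-1)=\Omega_{\p^n}^{n-1}(n) & \Omega_{\p^3}(2) & \Omega_{\p^4}(2) & \Omega^2_{\p^4}(3)\\[2pt]
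\hline
c_1 & 1 & 1 & 2 & 3 & 3\\
c_2 & 0 & 1 & 2 & 4 & 5
\end{array}
$$
The direct sums of these with $c_1=3$ and $c_2\leq 4$ are exactly (iv)--(vii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Lemma \ref{lem:reduction}(a), $\ff=P(\e)$ is globally generated and satisfies \eqref{eq:star}, with $c_1(\ff)=3$ and $c_2(\ff)\leq 4$. So it is one of (i)--(vii), and Lemma \ref{lem:reduction}(b) gives the required sequence.
\end{proof}

\begin{rem}
The bundles $P(\ff)$ in Corollary \ref{cor:main} are explicit. The operation $P$ commutes with direct sums and exchanges $\oo(1)$ and $T(-1)$. The bundle $P(\oo(a))$ is the cokernel of $\oo(-a)\to H^0(\oo(a))^*\otimes\oo$. Finally, the Koszul complex gives $P(\Omega(2))\cong\Omega^2(2)^*$, which is $\Omega(2)$ on $\p^3$ and $\Omega^2(3)$ on $\p^4$.
\end{rem}

\begin{rem}
The classification for $c_1\leq 2$ in \cite{su1}, which is an input in \cite{su2}, becomes a consequence here. Indeed, if $\e$ is globally generated with $c_1\leq 2$ and satisfies \eqref{eq:star}, then $\e\oplus\oo(1)^{\oplus 3-c_1}$ is isomorphic to $\ff$ or $P(\ff)$ for some $\ff$ in (i)--(vii). The Krull--Schmidt theorem then determines $\e$.
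\end{rem}

\end{document}
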